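\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\quo}{/\!/}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Uniform rationality of smooth $G$-varieties]{On the uniform rationality of smooth varieties with a reductive group action}
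\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov asked whether every smooth complete rational variety is covered by open subsets of an affine space. Let $G$ be a connected reductive group and let $X$ be a smooth rational $G$-variety, complete or not. We prove that the answer is positive if $G$ has a dense orbit in $X$, if the action has complexity one, or if $G$ is semisimple and its general orbits are spherical of dimension at least two. The main step is to show that a rational cylinder $Y\times\Af^1$ has this property whenever $Y$ is smooth and carries a non-trivial action of the multiplicative group.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. Let $G$ be a connected reductive group with Borel subgroup $B$. A variety is \emph{uniformly rational} if each of its points has a Zariski neighborhood isomorphic to an open subset of an affine space. Such a variety is smooth and rational. Gromov asked in \cite[3.5.E$'''$]{Gr} whether the converse holds for complete varieties; see also \cite[Question 1.1]{BB}. The purpose of this article is to answer this question for several classes of $G$-varieties. In particular, we prove that \emph{every smooth rational variety on which $G$ acts with a dense orbit is uniformly rational}.

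The \emph{complexity} of a $G$-variety is the smallest codimension of a $B$-orbit. The normal $G$-varieties of complexity zero are the \emph{spherical} ones. A dense $G$-orbit puts no bound on the complexity: for $G$ acting on itself by left translation, the complexity is $\dim G/B$. The combinatorial theory of embeddings is only available in complexity at most one (see \cite{Ti}), and we do not use it.

Smooth rational curves and surfaces are uniformly rational. In higher dimension the question is listed as open in \cite[\S 1.4]{AKZ}, and a counterexample is proposed in the preprint \cite{Ka}. The positive results closest to ours concern the following varieties:
\begin{itemize}
\item[$\bullet$] Blow-ups of uniformly rational varieties along smooth centers; see \cite{Gr,BHSV,BB}.
\item[$\bullet$] Smooth complete spherical varieties, which are even covered by affine spaces; see \cite{BLV}.
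\item[$\bullet$] Smooth rational varieties with a torus action of complexity one; see \cite{KKMS} and, for the complete case, \cite{APS}.
\item[$\bullet$] Smooth rational affine varieties with a torus action whose quotient has dimension at most one; see \cite{LP}. The equivariant form of the question already fails for threefolds with a $\Gm$-action; see \cite{Pe}.
\item[$\bullet$] Products $Y\times\Af^2$, where $Y$ is a smooth rational complex variety. This is a theorem of Banecki \cite{Ba}.
\end{itemize}

The article has two parts. The first one collects the tools. In \S\ref{s:mod} we show that a simple affine modification preserves uniform rationality, even when its center is singular. In \S\ref{s:cremona} we give a local form of the theorem of Mella and Polastri on Cremona equivalence. In \S\ref{s:local} we describe the neighborhood of an orbit in a smooth $G$-variety.

The second part contains our results. In \S\ref{s:cyl} we prove that $Y\times \Af^1$ is uniformly rational as soon as it is rational, provided that $Y$ is smooth and has a non-trivial $\Gm$-action; see Theorem~\ref{th:cyl}. This extends Banecki's theorem in two ways: one of the two affine lines is replaced by an arbitrary $\Gm$-action, and the remaining factor need not be rational. Now let $X$ be a smooth rational $G$-variety. In \S\ref{s:almost} we deduce that, if $B$ has an orbit of dimension at least two, then $X$ is uniformly rational outside the fixed locus of the derived subgroup of $G$; see Theorem~\ref{th:nonfixed}. The case of a dense orbit follows; see Theorem~\ref{th:almost}. In \S\ref{s:fixed} we treat the fixed points in two further situations. We obtain that $X$ is uniformly rational if it has complexity one (Theorem~\ref{th:c1}), or if $G$ is semisimple and the general orbits are spherical of dimension at least two (Theorem~\ref{th:sph}). We do not settle Gromov's question for arbitrary varieties, nor for arbitrary $G$-varieties; Remark~\ref{r:limits} says what is left.

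\begin{notation}
Varieties are irreducible and points are closed. If $Y$ is a point or a subvariety of $X$, then $\OO_{X,Y}$ is the local ring of $X$ along $Y$. The maximal ideal of a local ring $A$ is $\m_A$, and isomorphisms of rings are $k$-linear. Replacing $G$ by a finite cover, we assume that $G=T_0\times G'$, where $T_0$ is a torus and $G'$ is semisimple and simply connected. We fix a maximal torus $T\subset B$. If $X$ is an affine $G$-variety, then $X\quo G$ is the spectrum of $k[X]^G$. For a vector $v$ of a vector space $V$, we write $\partial_v$ for the derivation of $k(V)$ in the direction $v$.
\end{notation}

\section{Preliminaries}

The statements of this part are variants of known results. We prove them in the form in which they will be used.

\subsection{Plain points and affine modifications} \label{s:mod}
We borrow the following term from \cite{BHSV}.

\begin{definition}
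A local $k$-algebra is \emph{plain} if it is isomorphic to $\OO_{\Af^n,0}$ for some $n$. A point $x$ of a variety $X$ is \emph{plain} if $\OO_{X,x}$ is plain.
\end{definition}

Thus $X$ is uniformly rational if and only if all its points are plain. The set of plain points is open and stable under all automorphisms of $X$.

The next lemma is proved by the generic projection argument used for smooth blow-ups in \cite[3.5.E]{Gr}, \cite[Th. 4.4]{BHSV}, and \cite[Prop. 2.6]{BB}.

\begin{lemma} \label{l:mod}
Let $A$ be a plain local algebra, let $g\in\m_A\setminus\m_A^2$, and let $f\in A\setminus gA$. Put $w=g/f$. Then $A'=A[w]_{(\m_A,w)}$ is plain.
\end{lemma}

\begin{proof}
Since $f$ and $g$ are coprime, $A[w]$ is the quotient of a polynomial ring over $A$ by the single relation $fw=g$. In particular $(\m_A,w)$ is a maximal ideal. If $f$ is a unit, then $A'=A$. So we suppose that $f\in\m_A$, and we write $A=\OO_{\Af^n,0}$, where necessarily $n\geq 2$. Multiplying by units, we may assume that $f$ and $g$ are polynomials and that $g$ is irreducible. The subscheme $D\subset\Af^n$ defined by $g=f^2=0$ then has dimension $n-2$.

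A general line through the origin is transversal there to $\{g=0\}$ and contains no other point of the closure of $D$ in $\PP^n$. We choose linear coordinates $(y,y_n)$, with $y=(y_1,\ldots,y_{n-1})$, such that this line is the $y_n$-axis. The projection $D\to\Af^{n-1}$ is finite, and its fiber over the origin is one reduced point. Put $A_0=k[y]_{(y)}$. By Nakayama's lemma, $A_0\to A/(g,f^2)$ is surjective. Hence there are $\rho\in \m_{A_0}$ and $u,a\in A$ with
$$g':=y_n-\rho=ug+af^2.$$
As $g'\notin\m_A^2$, the element $u$ is a unit. Therefore replacing $w$ by $w'=g'/f=uw+af$ does not change $A'$. Moreover, $A=k[y,g']_{(y,g')}$.

Write $f=f_0+bg'$ with $f_0\in A_0$ and $b\in A$. Then $f_0=f(1-bw')\neq0$. Setting $w''=g'/f_0$, we have
$$w''=\frac{w'}{1-bw'},\qquad g'=f_0w'',\qquad w'=\frac{w''}{1+bw''}.$$
The $n$ elements $y,w''$ generate the field $\Frac A$, so $A''=k[y,w'']_{(y,w'')}$ is plain. By the first formula, $A'$ dominates $A''$. By the second, $A''$ dominates $A$, and then by the third it dominates $A'$. Thus $A'=A''$.
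\end{proof}

\subsection{Subvarieties of codimension two} \label{s:cremona}
Mella and Polastri proved in \cite{MP} that birational subvarieties of $\PP^n$ of codimension at least two differ by a Cremona transformation. We need the corresponding statement for local rings.

\begin{lemma} \label{l:cremona}
If $D_1,D_2\subset\Af^n$ are birational subvarieties of codimension two, then $\OO_{\Af^n,D_1}\simeq\OO_{\Af^n,D_2}$.
\end{lemma}

\begin{proof}
Let $K\simeq k(D_1)\simeq k(D_2)$. For a tuple $a=(a_1,\ldots,a_n)$ generating the field $K$, let $\OO_a$ be the localization of $k[x_1,\ldots,x_n]$ at the kernel of $x_i\mapsto a_i$. We must show that all the rings $\OO_a$ are isomorphic. The isomorphism class of $\OO_a$ is preserved by two operations:
\begin{enumerate}[(a)]
\item an invertible linear transformation of the entries of $a$;
\item replacing $a_n$ by any $c\in K$, provided that $a_1,\ldots,a_{n-1}$ generate $K$.
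\end{enumerate}
For (b), write $c-a_n=P(a_1,\ldots,a_{n-1})/Q(a_1,\ldots,a_{n-1})$ and use the automorphism $x_n\mapsto x_n+P/Q$ of $k[x_1,\ldots,x_n][1/Q]$.

Let $\beta=(\beta_1,\ldots,\beta_{n-2})$ be a transcendence basis of $K$. If $p,p'$ are primitive elements of $K/k(\beta)$ and $q,q'\in K$, then
$$\OO_{(\beta,p,q)}\simeq\OO_{(\beta,p,p')}\simeq\OO_{(\beta,p',q')}.$$
We denote this isomorphism class by $\OO(\beta)$. By the primitive element theorem, operation (a) brings every generating tuple to the form $(\beta,p,q)$. So it remains to see that $\OO(\beta)$ does not depend on $\beta$.

By the exchange property, it suffices to compare $\beta$ with a basis $\beta'$ obtained by replacing one element $\beta_i$ by some $\gamma$. Only finitely many proper subfields of $K$ contain $k(\beta)$ or $k(\beta')$, and they cannot cover the $k$-vector space $K$. Hence some $p$ is primitive over both fields. The tuples $(\beta,p,\gamma)$ and $(\beta',p,\beta_i)$ differ by a permutation, so $\OO(\beta)=\OO(\beta')$.
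\end{proof}

\subsection{Neighborhoods of orbits} \label{s:local}
In this section $X$ is a smooth $G$-variety and $x\in X$.

\subsubsection{}
We use three classical theorems.
\begin{itemize}
\item[$\bullet$] \emph{Sumihiro's theorem} \cite{Su}. Some $G$-stable open neighborhood of $x$ embeds equivariantly, as a locally closed subvariety, in the projective space $\PP(E)$ of a $G$-module $E$.
\item[$\bullet$] \emph{The local structure theorem}; see \cite[\S 1]{BLV} and \cite[Th. 2.3]{Kn}. Suppose that $X\subset\PP(E)$ and let $\sigma\in\Sym^d E^*$ be a $B$-eigenvector. Let $P$ be the stabilizer of the line $k\sigma$, with unipotent radical $P_u$ and Levi subgroup $L\supset T$. Then $X_\sigma=\{\sigma\neq0\}$ contains a closed $L$-stable subvariety $Z$ such that the action map $P_u\times Z\to X_\sigma$ is an isomorphism.
\item[$\bullet$] \emph{Luna's fundamental lemma} \cite[\S II.2]{Lu}. Let $\phi:X\to W$ be a $G$-morphism of smooth affine $G$-varieties, \'etale at $x$ and injective on $Gx$. Suppose that $Gx$ and $G\phi(x)$ are closed. Then, after inverting an invariant function that does not vanish at $x$, the map $X\quo G\to W\quo G$ is \'etale and $X\simeq X\quo G\times_{W\quo G}W$.
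\end{itemize}

\subsubsection{}
These theorems give the following alternative.

\begin{proposition} \label{p:local}
\begin{enumerate}[(i)]
\item If $G'$ does not fix $x$, then $Gx$ meets an open subset of the form $P_u\times Z$ as above, with $P\neq G$.
\item If $G'$ fixes $x$, then there are a quotient torus $T'$ of $T_0$, a $G$-module $V$, and a $G$-stable affine neighborhood $X_0$ of $x$, such that
$$X_0\simeq S\times_{W\quo G}W$$
as $G$-varieties. Here $W=T'\times V$, the quotient $S=X_0\quo G$ is \'etale over $W\quo G$, and $x$ lies over $(1,0)\in W$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $X\subset\PP(E)$. Let $O=Gx$, and let $J\subset \Sym E^*$ be the ideal spanned by the forms of positive degree vanishing on $(\overline X\setminus X)\cup(\overline O\setminus O)$. Its image $\overline J$ in the homogeneous coordinate ring of $\overline O$ is a non-zero $G$-stable ideal of a domain. By complete reducibility, every homogeneous $B$-eigenvector of $\overline J$ lifts to a homogeneous $B$-eigenvector $\sigma\in J$. For such a $\sigma$, the set $X_\sigma$ is affine, and $O\cap X_\sigma$ is non-empty and closed in it.

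If $G'$ acts trivially on $\overline J$, then it acts trivially on the whole coordinate ring of $\overline O$, because every element of that ring is a quotient of two elements of $\overline J$. So in case (i) we can choose $\sigma$ with a weight that is non-trivial on $T\cap G'$. Then $P\neq G$, and (i) follows from the local structure theorem.

In case (ii), the group $G'$ acts trivially on the cone over $\overline O$. Hence $\sigma$ is a $G$-eigenvector, and we may assume that $X$ is affine with $O$ closed. The stabilizer of $x$ is $H_0\times G'$ for a subgroup $H_0\subset T_0$, and $O$ is the torus $T'=T_0/H_0$. We lift a basis of the characters of $T'$ to $G$-eigenvectors of $k[X]$. Their zero sets are closed, $G$-stable, and disjoint from $O$. So they become units after we invert a suitable invariant function, and they define a $G$-morphism $X\to T'$ extending the identity of $O$.

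Every character of $H_0$ extends to $T_0$. Therefore the normal space to $O$ at $x$ is the restriction of a $G$-module $V$. If $I$ is the ideal of $O$, then $I/I^2\simeq k[T']\otimes V^*$ equivariantly. Lifting $V^*$ equivariantly to $I$, we obtain a $G$-morphism $X\to T'\times V$ that is \'etale along $O$ and maps $O$ isomorphically onto $T'\times\{0\}$. We conclude by Luna's fundamental lemma.
\end{proof}

\section{Main results}

\subsection{Cylinders over varieties with a torus action} \label{s:cyl}
In this section we give a criterion for a point of a cylinder $Y\times\Af^1$ to be plain (Lemma~\ref{l:tube}), and we verify it when $Y$ has a $\Gm$-action (Theorem~\ref{th:cyl}). For $Y=Y'\times\Af^1$ with $Y'$ rational, the theorem is due to Banecki \cite{Ba}, who already relates the problem to the Cremona group. We claim no novelty for that case.

\subsubsection{}
The criterion says that a product decomposition at the generic point of a hypersurface is enough to control all the smooth points of that hypersurface.

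\begin{lemma} \label{l:tube}
Let $y$ be a plain point of a variety $M$, and let $Y\subset M$ be a smooth locally closed subvariety of codimension one containing $y$. Put $K=k(Y)$. If $\OO_{M,Y}\simeq K[s]_{(s)}$, then $(y,0)$ is a plain point of $Y\times\Af^1$.
\end{lemma}

\begin{proof}
Write $A=\OO_{M,y}=k[x_1,\ldots,x_n]_{(x)}$ and $R=\OO_{Y,y}=A/gA$, where $g\in\m_A\setminus\m_A^2$. We denote the quotient map by $a\mapsto\bar a$. The given isomorphism induces an automorphism of the residue field $K$. Composing with the inverse of this automorphism, applied to the coefficients, we identify $\OO_{M,Y}$ with $K[s]_{(s)}$ in such a way that each $a\in A$ has the value $\bar a$ at $s=0$. We now rescale $s$ twice.

\emph{Step 1:} We can write
$$x_i=\bar x_i+s\,\frac{P_i(s)}{Q_i(s)}\quad\text{and}\quad g=c\,s\,\frac{P(s)}{Q(s)},$$
where $c\in K^\star$, the polynomials have coefficients in $K$, and $Q_i(0)=P(0)=Q(0)=1$. Let $b\in R\setminus\{0\}$ be a common denominator of $c$ and of all these coefficients. Put $s_1=s/b$ and $R_1=R[s_1]_{(\m_R,s_1)}$. Then $P$, $Q$, and the $Q_i$ are units of $R_1$, and $x_i-\bar x_i\in s_1R_1$. Hence $R_1$ dominates $A$. With $e=cb\in R\setminus\{0\}$, we have
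$$a-\bar a\in s_1R_1\ \text{ for all } a\in A,\qquad g\in e\,s_1R_1^\star.$$

\emph{Step 2:} Put $s_2=s_1/e$ and $R_2=R[s_2]_{(\m_R,s_2)}$. This ring dominates $R_1$, and it is isomorphic to the local ring of $Y\times\Af^1$ at $(y,0)$. Choose $f\in A$ with $\bar f=e$. Then $f-e\in e\,s_2R_2$, so $f\in eR_2^\star$. As $g\in e^2s_2R_2^\star$, we get
$$w:=g/f^2\in s_2R_2^\star.$$
Thus $R_2$ dominates $A'=A[w]_{(\m_A,w)}$, which is plain by Lemma~\ref{l:mod}. The ideal $\m_{A'}R_2$ contains $s_2$, and its image in $R_2/s_2R_2=R$ is $\m_R$. So it is the maximal ideal of $R_2$. The inclusion $A'\subset R_2$ therefore comes from a birational morphism of smooth varieties that is unramified at the point considered. By Zariski's main theorem, $A'=R_2$.
\end{proof}

\subsubsection{}
Let $A$ be a two-dimensional regular local ring with parameters $h,v$. The ring
$$\nu(A)=A[v/h]_{(h)}$$
is the valuation ring of the $\m_A$-adic order, so it depends only on $A$. In the next proof we use this to compare two divisors by applying Lemma~\ref{l:cremona} to subvarieties of codimension two. The Cremona equivalence of cones, proved by Mella in \cite{Me}, is a statement of the same kind.

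\begin{theorem} \label{th:cyl}
Let $Y$ be a smooth variety with a non-trivial action of $\Gm$. If $Y\times\Af^1$ is rational, then it is uniformly rational.
\end{theorem}

\begin{proof}
Let $y\in Y$ and $n=\dim Y+1$. Using translations, it suffices to prove that $(y,0)$ is plain. The proof has three steps.

\emph{Step 1:} We embed a neighborhood of $y$ as a $\Gm$-stable hypersurface. By Proposition~\ref{p:local}~(ii) for the group $\Gm$, we may assume that $Y=S\times_{W\quo\Gm}W$, where $W=T'\times V$ and $S$ is \'etale over $W\quo\Gm$. An \'etale morphism is locally standard \cite[IV, 18.4.6]{EGA}. So, after shrinking $S$ around the image of $y$, it factors through an immersion $S\to (W\quo\Gm)\times\Af^1$. By base change we obtain an equivariant immersion
$$Y\hookrightarrow M:=W\times\Af^1,$$
where $\Gm$ acts trivially on $\Af^1$. The variety $M$ is open in $\Af^n$, and $Y$ has codimension one in it.

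\emph{Step 2:} We compute $\OO_{M,Y}$. Choose a basis of $V$ consisting of eigenvectors, and let $\TT\subset W$ be the corresponding open torus. Since $Y\to W$ is \'etale, $Y$ meets $\TT\times\Af^1$ and the action on $W$ is non-trivial. Thus $\Gm$ acts on $\TT$ by translations through a one-dimensional subtorus $T_1$. Write $\TT=T_1\times T_2$ and $N=T_2\times\Af^1$. Then
$$Y\cap(\TT\times\Af^1)=T_1\times D\subset T_1\times N$$
for a smooth subvariety $D\subset N$ of codimension one. Let $u$ be a coordinate on $T_1$ and let $h$ be a uniformizer of $\OO_{N,D}$. Putting $v=uh$, we find
$$\OO_{M,Y}=\OO_{N,D}[u]_{(h)}=\nu(A_1),\qquad\text{where } A_1=\OO_{N,D}[v]_{(h,v)}.$$
The ring $A_1$ is the local ring of $N\times\Af^1$ along $D\times\{0\}$, and $N\times\Af^1$ is open in $\Af^n$.

\emph{Step 3:} We compare with the product. As $K=k(Y)=k(D)(u)$, putting $v'=us$ gives
$$K[s]_{(s)}=\nu(A_2),\qquad\text{where } A_2=k(D)[s,v']_{(s,v')}.$$
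For every $a\in\Af^2$, the ring $A_2$ is isomorphic to the local ring of $D\times\Af^2$ along $D\times\{a\}$. Now $D\times\Af^2$ is birational to $Y\times\Af^1$. So it has a dense open subset isomorphic to an open subset of $\Af^n$, and this subset meets $D\times\{a\}$ for some $a$. Hence both $A_1$ and $A_2$ are local rings of $\Af^n$ along subvarieties of codimension two birational to $D$. By Lemma~\ref{l:cremona} they are isomorphic. It follows that $\OO_{M,Y}\simeq K[s]_{(s)}$, and Lemma~\ref{l:tube} applies.
\end{proof}

\begin{corollary} \label{c:plane}
Let $Y$ be a smooth variety and let $d\geq2$. If $Y\times\Af^d$ is rational, then it is uniformly rational.
\end{corollary}

\begin{proof}
Let $\Gm$ act on $Y\times\Af^{d-1}$ by scaling the second factor.
\end{proof}

\begin{example}
There are smooth irrational complex threefolds $Y$ such that $Y\times\PP^2$ is rational; see \cite{SB}. By Corollary~\ref{c:plane}, these fivefolds are uniformly rational.
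\end{example}

\subsection{Almost homogeneous varieties} \label{s:almost}
In this section we apply Theorem~\ref{th:cyl} to the open subsets given by the local structure theorem. The complexity is arbitrary.

\begin{theorem} \label{th:nonfixed}
Let $X$ be a smooth rational $G$-variety in which $B$ has an orbit of dimension at least two. Then every point of $X$ that is not fixed by $G'$ is plain.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:local}~(i), the orbit of such a point meets an open subset $P_u\times Z$ with $P_u\simeq\Af^d$ and $d\geq1$. The variety $Z$ is smooth, and it is enough to show that $\Af^d\times Z$ is uniformly rational. If $d\geq2$, this is Corollary~\ref{c:plane}.

Suppose that $d=1$. If $L$ acted trivially on $Z$, then the $B$-orbits in the dense open subset $P_u\times Z$ would be curves, contrary to our assumption. As $L$ is generated by its one-dimensional subtori, one of them acts non-trivially on $Z$. We conclude by Theorem~\ref{th:cyl}.
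\end{proof}

In particular, a smooth rational variety is uniformly rational if a simple group of rank at least two acts on it without fixed points. We now come to the main result; see \cite{BLV} for complete spherical varieties.

\begin{theorem} \label{th:almost}
Let $X$ be a smooth $G$-variety with a dense $G$-orbit. Then $X$ is uniformly rational if and only if it is rational.
\end{theorem}

\begin{proof}
Suppose that $X$ is rational. We may assume that $\dim X\geq3$. Let us check that $B$ has an orbit of dimension at least two. This is clear if $T$ has one. Otherwise the image of $G$ in the automorphism group of $X$ has rank one, since a faithful torus action is generically free. This image is then $\SL_2$ or $\PGL_2$, the dense orbit has finite stabilizers, and the $B$-orbits in it are surfaces.

By Theorem~\ref{th:nonfixed}, only a point $x$ fixed by $G'$ remains to be considered. We use Proposition~\ref{p:local}~(ii). As $X_0$ contains a dense orbit, $S$ is a point. Then $W\quo G$ is a point too, and $X_0\simeq T'\times V$ is open in an affine space.
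\end{proof}

\begin{corollary} \label{c:emb}
Let $H\subset G$ be a closed subgroup. Every smooth equivariant embedding of $G/H$ is uniformly rational in each of the following cases.
\begin{enumerate}[(i)]
\item The group $H$ is connected and solvable, for instance trivial.
\item The complexity of $G/H$ is at most two.
\end{enumerate}
\end{corollary}

\begin{proof}
We have to see that $G/H$ is rational. Recall that the function field of a $B$-variety is purely transcendental over its subfield of invariants; see \cite{Po}. In case (i) we may assume that $H\subset B$. Then $G/H$ is birational to $G/B\times B/H$, and both factors are rational. In case (ii) the field $k(G/H)^B$ is unirational of transcendence degree at most two, so it is rational by the theorems of L\"uroth and Castelnuovo.
\end{proof}

\subsection{Complexity one and spherical orbits} \label{s:fixed}
In this section we study points fixed by $G'$ when there is no dense orbit. We first describe the relative invariants of a spherical module (Lemma~\ref{l:linear}), and we deduce that adjoining such a module by a fiber product preserves plainness (Lemma~\ref{l:fiber}). Theorems~\ref{th:c1} and~\ref{th:sph} follow.

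\subsubsection{} \label{s:module}
Let $V$ be a module of dimension $N$ over a connected reductive group $\widetilde G$ whose image contains the scalars. We assume that a Borel subgroup $\widetilde B$ has no non-constant invariant in $k(V)$. Thus two $\widetilde B$-eigenvectors of $k[V]$ with the same weight are proportional. Let $F_1,\ldots,F_r\in k[V]$ be irreducible $\widetilde G$-eigenvectors, no two of them proportional. They are homogeneous, and they define a morphism $V\to\Af^r$.

\begin{lemma} \label{l:linear}
We have $r\leq N$, and there are linear coordinates $x_1,\ldots,x_r$ and $z=(z_1,\ldots,z_{N-r})$ on $V$ such that
$$F_i=p_i(z)\,x_i+q_i(z),\qquad p_i\neq0,\quad q_i(0)=0\qquad(1\leq i\leq r).$$
\end{lemma}

\begin{proof}
The vectors $v$ with $\partial_vF_i=0$ form a proper submodule of $V$. So there is a $\widetilde B$-eigenvector $v_i$ such that $\partial_i:=\partial_{v_i}$ does not kill $F_i$. The derivation $\partial_i$ sends a $\widetilde B$-eigenvector to a $\widetilde B$-eigenvector or to zero, and it shifts all weights by the same character. Hence $F_i\,\partial_i^2F_i$ is a scalar multiple of $(\partial_iF_i)^2$. Likewise, for $j\neq i$, the polynomial $F_i\,\partial_iF_j$ is a scalar multiple of $F_j\,\partial_iF_i$. Since $F_i$ divides neither $\partial_iF_i$ nor $F_j$, these scalars vanish:
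$$\partial_i^2F_i=0,\qquad \partial_iF_j=0\quad(j\neq i).$$
It follows that $v_1,\ldots,v_r$ are linearly independent. The coordinates with respect to any basis extending them have the required property.
\end{proof}

\begin{lemma} \label{l:fiber}
Let $R$ be a smooth variety, and let $y_1,\ldots,y_r$ be regular functions on $R$ that are part of a regular system of parameters at a point $\rho$. If $(\rho,0)$ is a plain point of $R\times\Af^{N-r}$, then $(\rho,0)$ is a plain point of
$$R\times_{\Af^r}V=\{y_1=F_1,\ldots,y_r=F_r\}\subset R\times V.$$
\end{lemma}

\begin{proof}
We use the coordinates of Lemma~\ref{l:linear}. For $0\leq i\leq r$, let $A_i$ be the local ring at $(\rho,0)$ of the subscheme of $R\times\Af^{N-r}\times\Af^i$ given by
$$p_j(z)\,x_j=y_j-q_j(z)\qquad(1\leq j\leq i).$$
By the Jacobian criterion $A_i$ is regular, and $x_1,\ldots,x_i,y_{i+1},\ldots,y_r,z$ are part of a regular system of parameters. Thus $g=y_i-q_i(z)$ is a regular parameter of $A_{i-1}$. The functions $z$ remain part of a regular system of parameters modulo $g$, so $g$ does not divide $f=p_i(z)$. The ring $A_i$ is obtained from $A_{i-1}$ as in Lemma~\ref{l:mod}, with $w=x_i$. Since $A_0$ is plain, so is $A_r$.
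\end{proof}

\subsubsection{}
The next theorem is known for tori; see \cite{KKMS,APS,LP}. Its proof compares $X$ with a spherical $G\times\Gm$-variety through an \'etale map from a curve to $\Af^1$. In the horospherical case, this comparison appears in the proof of \cite[Th. 2.5]{LT}.

\begin{theorem} \label{th:c1}
A smooth rational $G$-variety $X$ of complexity at most one is uniformly rational.
\end{theorem}

\begin{proof}
We may assume that $\dim X\geq3$. By Theorem~\ref{th:nonfixed}, it suffices to consider a point $x$ fixed by $G'$. We keep the notation of Proposition~\ref{p:local}~(ii). As $k[S]\subset k(X)^B$, we have $\dim S\leq1$. If $S$ is a point, then $X_0\simeq T'\times V$ and we are done. So let $S$ be a curve. It is smooth and affine, and it is rational by L\"uroth's theorem.

The algebra $k[W]^G$ is normal of dimension one. It is graded by the degree on $V$, with only constants in degree zero. Hence $k[W]^G=k[\Phi]$ for a homogeneous element $\Phi$ of positive degree. The translations of $T'$ commute with $G$ and preserve the line $k\Phi$. Therefore
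$$\Phi=\chi\cdot F_1^{m_1}\cdots F_r^{m_r},$$
where $\chi$ is a character of $T'$ and the $F_i\in k[V]$ are pairwise non-proportional irreducible eigenvectors of $\widetilde G=G\times\Gm$. Here $\Gm$ acts on $V$ by scalars.

As $X_0\to W$ is \'etale, $W$ has complexity one. If $k(W)^{B\times\Gm}$ contained a non-constant function, then $\Phi$ would be algebraic over this field, and so invariant under the connected group $\Gm$. This is false. Thus $k(V)^{B\times\Gm}=k$, and we are in the setting of \S\ref{s:module}.

We regard $S$ as an open subset of $\Af^1$ with a coordinate $t$ vanishing at the image of $x$. After shrinking $S$, the \'etale map $S\to W\quo G=\Af^1$ is $t\mapsto t\,u(t)$ with $u$ invertible. Then $X_0=R\times_{\Af^r}V$, where
$$R=\{(\tau,y,t)\in T'\times\Af^r\times S\ |\ \mu(\tau,y)=t\,u(t)\},\qquad \mu(\tau,y)=\chi(\tau)\,y_1^{m_1}\cdots y_r^{m_r}.$$
The variety $R$ is \'etale over $T'\times\Af^r$, so the $y_i$ are part of a regular system of parameters at $\rho=(1,0,0)$.

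The character $\mu$ of $T'\times\Gm^r$ is primitive. Otherwise $\Phi$ would be a proper power of a regular function, which would be $G$-invariant because $G$ is connected. Choose a one-parameter subgroup $\lambda$ of $T'\times\Gm^r$ with $\langle\mu,\lambda\rangle=1$. Then
$$R\to T'\times\Af^r,\qquad(\tau,y,t)\mapsto\lambda(u(t))^{-1}\cdot(\tau,y)$$
is an isomorphism onto the open subset $\mu^{-1}(S)$, since $t$ is recovered as the value of $\mu$ at the image. Hence $R$ is uniformly rational, and $x$ is plain by Lemma~\ref{l:fiber}.
\end{proof}

\begin{example}
Let $f\in k[t]$ be a non-constant polynomial with simple roots, and let $X\subset\Af^4$ be the threefold $ac-b^2=f(t)$. The group $\SL_2$ acts on $X$ with complexity one, through its action on binary quadratic forms. The fixed points lie over the roots of $f$. In this case Lemma~\ref{l:fiber} consists of a single modification: $X$ is obtained from the affine space with coordinates $a,b,t$ by adjoining $c=(b^2+f(t))/a$.
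\end{example}

\subsubsection{}
For semisimple groups, the same method applies to families of spherical orbits with any number of parameters.

\begin{theorem} \label{th:sph}
Suppose that $G$ is semisimple. Let $X$ be a smooth rational $G$-variety whose general orbits are spherical of dimension $d\geq2$. Then $X$ is uniformly rational.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:nonfixed}, we only have to consider a $G$-fixed point $x$. Proposition~\ref{p:local}~(ii) gives $X_0\simeq S\times_{V\quo G}V$. As $X_0\to V$ is \'etale, the general orbits of $B$ and of $G$ in $V$ both have dimension $d$. Since $k(V)^G$ is algebraically closed in $k(V)$, it follows that $k(V)^B=k(V)^G$.

Write $V=\bigoplus_j V_j$ as a sum of simple modules, and let $\TT$ be the torus that scales the summands independently. We claim that every $\varphi\in k(V)^{B\times\TT}$ is constant. Assume that $\varphi\neq0$ and write $\varphi=F/F'$ in lowest terms. Then $F$ and $F'$ are $G$-invariant and multihomogeneous of the same multidegree. Fix $j$, and let $e$ be their degree in $V_j$. If $e=0$, then $\varphi$ does not depend on $V_j$. If $e>0$, then $\partial_vF\neq0$ for a highest weight vector $v\in V_j$. The function $c=\partial_v\varphi/\partial_vF$ is $B$-invariant, hence $G$-invariant. Therefore $\partial_{v'}\varphi=c\,\partial_{v'}F$ for all $v'\in V_j$. Euler's identity on $V_j$ gives $0=c\,eF$, so again $\varphi$ does not depend on $V_j$. This proves the claim.

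Thus \S\ref{s:module} applies to $\widetilde G=G\times\TT$. The algebra $k[V]^G$ is generated by the irreducible $\widetilde G$-eigenvectors. By Lemma~\ref{l:linear} there are finitely many of them up to scalars, say $F_1,\ldots,F_r$, and they are algebraically independent. Hence $V\quo G=\Af^r$ and $S$ is smooth. As $k(V)^G=\Frac k[V]^G$, we have $\dim V-r=d$. Solving the equations $y_i=F_i$ for the coordinates $x_i$ shows that $X_0=S\times_{\Af^r}V$ is birational to $S\times\Af^d$. So $S\times\Af^d$ is rational, and it is uniformly rational by Corollary~\ref{c:plane}. By Lemma~\ref{l:fiber}, the point $x$ is plain.
\end{proof}

\begin{remark} \label{r:limits}
For a smooth rational $G$-variety with a non-trivial action, two situations remain outside the above theorems. The first is that of one-dimensional general $B$-orbits, as for $\SL_2$ acting on the second factor of $Y\times\PP^1$. The second is that of points fixed by $G'$, when there is no dense orbit, the complexity is at least two, and Theorem~\ref{th:sph} does not apply. In both situations Theorem~\ref{th:cyl} still shows that $X\times\Af^1$ is uniformly rational.
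\end{remark}

\end{document}
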